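\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[unicode]{hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bW}{\mathbb{W}}
\allowdisplaybreaks[4]

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{facts}[lemma]{Facts}
\newtheorem{example}[lemma]{Example}

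\begin{document}

\title[The involution identity in all genera]{The involution identity in all genera:
symmetry, and solution of the Kontsevich model with polynomial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an involution identity determines meromorphic differentials
$\omega^{(g)}_n$ of every genus $g$ and that these are symmetric, on any compact
Riemann surface with involution and for any ramification. We then derive the
identity for the Kontsevich matrix model with polynomial potential, show that the
spectral curve of this model is rational, and determine the correlators in all
genera. The quartic case settles conjectures of Branahl, Hock and Wulkenhaar and
of Hock, Lindner and Wulkenhaar.
\end{abstract}

\subjclass[2020]{14H81, 30F30, 05A15, 81T32}
\keywords{Meromorphic forms on Riemann surfaces; Involution; Blobbed topological
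recursion; Matrix models}

\maketitle

\section{Introduction}

Hock and Wulkenhaar \cite{HW25b} associated a family of meromorphic differentials
with a holomorphic involution $\iota$ of $\mathbb{P}^1$, a rational function $x$
and its reflection $y=-x\circ\iota$. Its first member is
\begin{equation}\label{om02}
\omega^{(0)}_2(w,z)=B(w,z)-B(w,\iota z)\;,
\end{equation}
where $B$ is the Bergman kernel. The others solve the \emph{involution identity}
\begin{align}\label{inv0}
&\omega^{(0)}_{|I|+1}(z,I)+\omega^{(0)}_{|I|+1}(\iota z,I)\\
&=\sum_{l=2}^{|I|}\frac1l
\sum_{\substack{I_1\sqcup\dots\sqcup I_l=I\\ I_j\neq\emptyset}}
\Res_{q=z}\frac{dy(z)\,dx(q)}{(y(z)-y(q))^l}
\prod_{j=1}^l\frac{\omega^{(0)}_{|I_j|+1}(q,I_j)}{dx(q)}\;,\nonumber
\end{align}
with $I=\{u_1,\dots,u_m\}$. Hock, Shadrin and Wulkenhaar \cite{HSW26} proved that
these differentials are symmetric if the ramification points of $x$ are simple and
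in general position with respect to $\iota$. They left genus one open.

The construction comes from the Kontsevich model with quartic potential. Branahl,
Hock and Wulkenhaar \cite{BHW22} conjectured that the correlators of this model obey
blobbed topological recursion \cite{BS17} in every genus. This is known for $g=0$
\cite{HW25b} and $g=1$ \cite{HW25a}. Recently Hock, Lindner and Wulkenhaar
\cite{HLW26} constructed symmetric differentials of all genera as the $x$-$y$ dual
of an equivariant topological recursion. They proved a reflection formula which
extends \eqref{inv0}, recovered the known recursions for $g\leq1$, and conjectured
that their differentials are the correlators of the quartic model for all $g$. For
a general potential they left the spectral curve undetermined. We prove both
conjectures and extend them to other polynomial potentials.

These potentials need a more general involution identity. Its data are as follows:
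\begin{itemize}
\item $\Sigma$ is a compact connected Riemann surface with a holomorphic involution
$\iota\neq\mathrm{id}$, whose fixed points form the set $\Fix$.
\item $\cA\subset H_1(\Sigma,\mathbb{C})$ is an $\iota$-invariant Lagrangian subspace
on which no non-zero holomorphic form vanishes, for instance the annihilator of the
antiholomorphic forms. A meromorphic form is \emph{normalised} if it has no residues
and no $\cA$-periods. The Bergman kernel $B$ is taken to be normalised.
\item $x,s$ are meromorphic functions and $f$ is a polynomial, with
\[
s\circ\iota=s\;,\qquad x+x\circ\iota=-2f(s)\;.
\]
We put $X=x+f(s)$ and $y=x+2f(s)$, so that $X\circ\iota=-X$ and $y=-x\circ\iota$.
The functions $x$ and $X$ are not constant.
\item $\cB$ is a finite set with $\cB\cap\iota\cB=\emptyset$ such that
$\cB\cup\iota\cB\cup\Fix$ contains the poles of $x$ and $s$ and the zeros of $dx$.
\end{itemize}
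In sec.~\ref{sec:prelim} we recall an explicit transformation $T_h$ which passes,
in the first argument, from the covering $x$ to the covering $x+h(s)$. It adds to
$\omega^{(g)}_n$ an exact form built from differentials with smaller $2g-2+n$.

\begin{theorem}\label{thm:sym}
Let $\omega^{(0)}_1=s\,dx$ and let $\omega^{(0)}_2$ be given by \eqref{om02}. For
$2g+|I|\geq2$ impose the following conditions in the variable $z$:
\begin{enumerate}
\item[(i)] $\omega^{(g)}_{|I|+1}(z,I)$ is normalised and has poles at most in
$\cB\cup\iota I\cup\Fix$;
\item[(ii)] $\omega^{(g)}_{|I|+1}(\iota z,I)=-T_{2f}\,\omega^{(g)}_{|I|+1}(z,I)$;
\item[(iii)] $T_f\,\omega^{(g)}_{|I|+1}(z,I)$ is holomorphic at $\Fix$.
\end{enumerate}
These conditions have a unique solution, given recursively by \eqref{rec}. All
$\omega^{(g)}_n$ are symmetric in their arguments. They satisfy the loop equations
at every point of $\cB$ where $x,s$ are finite and $dy\neq0$.
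\end{theorem}

The symmetry theorem of \cite{HSW26} is the case $g=0$, $\Sigma=\mathbb{P}^1$,
$s=y-x$, $f(s)=s/2$, in which (ii) becomes \eqref{inv0}; see
Example~\ref{ex:HSW}. The proof below starts from the identity itself, and
therefore needs no assumption on the type or position of the ramification points.

We turn to the matrix model. Let $P$ be a polynomial of degree at least $3$ with
$P(0)=P'(0)=0$, let $\kappa\in\mathbb{C}$, and consider the integral over Hermitian
$N\times N$ matrices
\[
Z=\int e^{-N\Tr(E\Phi^2+\kappa\Phi+\lambda P(\Phi))}\,d\Phi
\]
as a formal series in $\lambda$. Write
$\mu=\frac1N\sum_i\delta_{E_i}=\sum_{k=1}^dm_k\delta_{e_k}$ for the spectral measure
of $E$, with distinct $e_k>0$ and $m_k>0$. Up to a constant,
$\log Z=\sum_gN^{2-2g}F_g[\mu]$. The correlators are
\[
\Omega^{(g)}_n(a_1,\dots,a_n)=\prod_{i=1}^n
\Big(-\partial_{a_i}\frac{\delta}{\delta\mu(a_i)}\Big)F_g
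+\frac{\delta_{g,0}\delta_{n,2}}{(a_1-a_2)^2}\;.
\]
At distinct eigenvalues they give the derivatives of $\log Z$ studied in \cite{BHW22}.

The spectral curve is $\mathbb{P}^1$ with $\iota z=-z$. Define two functions of
$s=\phi^2$ by
\[
\hat f(s)=\lambda\frac{P'(\phi)}{2\phi}\;,\qquad
f(s)=\lambda\frac{P'(\phi)-P'(-\phi)}{4\phi}\;.
\]
The second is a polynomial in $s$, and the two agree if $P$ is even. With
$[\,\cdot\,]_p$ the principal part at $z=p$, put
\begin{align}
s(z)&=\frac{\gamma^2}{z^2}+\sum_{k=1}^d
\Big(\frac{c_k}{\varepsilon_k-z}+\frac{c_k}{\varepsilon_k+z}\Big)\;,\label{curve}\\
x(z)&=z-f(0)-[\hat f(s)]_0-2\sum_{k=1}^d[f(s)]_{-\varepsilon_k}\;,\nonumber
\end{align}
where $\phi=\gamma/z+O(z)$ near $z=0$. The parameters are the solution of
\begin{equation}\label{param}
x(\varepsilon_k)=e_k\;,\qquad c_k\,x'(\varepsilon_k)=m_k\;,\qquad
\gamma\cdot[z^1]\big(x+\hat f(s)\big)=-\frac\kappa2
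\end{equation}
which equals $(\varepsilon_k,c_k,\gamma)=(e_k,m_k,-\kappa/2)$ at $\lambda=0$. For
$2g-2+n\geq0$ let
$\omega^{(g)}_n=\Omega^{(g)}_n(x(z_1),\dots,x(z_n))\prod_idx(z_i)$. At a simple zero
$\beta$ of $dx$, with local Galois involution $\sigma$, the formula of topological
recursion \cite{EO07} is the residue
\begin{align}\label{TR}
\Res_{q=\beta}\frac{\frac12\int_{\sigma(q)}^qB(z,\cdot)}{(s(q)-s(\sigma(q)))\,dx(q)}
\Big(&\omega^{(g-1)}_{|I|+2}(q,\sigma(q),I)\\
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega^{(g_1)}_{|I_1|+1}(q,I_1)\,\omega^{(g_2)}_{|I_2|+1}(\sigma(q),I_2)\Big)\;,\nonumber
\end{align}
where the prime excludes $\omega^{(0)}_1$.

\begin{theorem}\label{thm:model}
For all $\kappa$ one has
$\Omega^{(0)}_1(x(z))+\sum_k\frac{m_k}{e_k-x(z)}=s(z)$, and $\omega^{(0)}_2$ is given
by \eqref{om02}. Assume that $\kappa\neq0$, or that $\kappa=0$ and $P$ is even. Then
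for $2g-2+n>0$ the series $\omega^{(g)}_n$ converge to rational differentials, which
for small $\lambda\neq0$ have the following properties.
\begin{enumerate}
\item[(a)] They satisfy the involution identity \textup{(ii)}. Their poles lie at the
zeros of $dx$, on the antidiagonals $z_i=-z_j$ and, only if $\kappa=0$, at $z_i=0$.
For $\kappa=0$ they are the differentials of Theorem~\ref{thm:sym}, with $\cB$
consisting of the zeros of $dx$ and the points $-\varepsilon_k$.
\item[(b)] They obey blobbed topological recursion: the principal part at each zero
of $dx$ is \eqref{TR}.
\item[(c)] Start from $\tilde\omega^{(0)}_1=s\,dX$ and
$\tilde\omega^{(0)}_2=\omega^{(0)}_2$, and define $\tilde\omega^{(g)}_{|I|+1}(z,I)$
as the sum of the residues \eqref{TR}, formed with $X$ and $\tilde\omega$, over all
zeros of $dX$. Then $\omega^{(g)}_n$ results from $\tilde\omega$ by applying $T_{-f}$
in every argument.
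\end{enumerate}
If $\kappa=0$ and $P$ is not even, the correlators are the limits for $\kappa\to0$,
order by order in $\lambda$. Statement \textup{(c)} then holds without a limit
provided that, for small $\lambda\neq0$, we have $\gamma\neq0$ and the zeros of $dX$
are simple and are not zeros of $ds$.
\end{theorem}

The recursion in (c) is the $\mathbb{Z}/2\mathbb{Z}$-equivariant topological
recursion of \cite{GKL21}. For $P=\phi^4/4$ and $\kappa=0$ we have $\gamma=0$,
$\lambda s=y-x$ and $x=z-\lambda\sum_kc_k/(z+\varepsilon_k)$, the curve found in
\cite{GHW19,SW19}. In this case $T_{-f}$ is an $x$-$y$ duality, and (b) and (c) give:

\begin{corollary}
The quartic Kontsevich model obeys blobbed topological recursion in every genus, as
conjectured in \cite{BHW22}. Its correlators are the $x$-$y$ dual of equivariant
topological recursion, as conjectured in \cite{HLW26}.
\end{corollary}

The transformation $T_h$ is not new. It is the $x$-$y$ duality of
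\cite{ABDKS22,Hoc22} if $h$ is linear, and the symplectic duality of
\cite{BDKS22,ABDKS24} in general. Its relation to an involution appears in
\cite{HLW26} and, for spin hypermaps, in \cite{ABDKS26}. We use it in one argument
at a time, and prove the properties we need in sec.~\ref{sec:op}.
Theorem~\ref{thm:sym} is proved in secs.~\ref{sec:first} and \ref{sec:second}.
Theorem~\ref{thm:model} is proved in secs.~\ref{sec:model} and \ref{sec:poles}; the
main point is that $T_{\hat f}$ undoes the interaction of the matrix model.

\section{Preliminaries}\label{sec:prelim}

A \emph{system} for $(x,s)$ consists of $\omega^{(0)}_1=s\,dx$ and symmetric
meromorphic differentials $\omega^{(g)}_n$ of \emph{level} $2g-2+n\geq0$. Their
poles lie on divisors $z_i=\mathrm{const}$ and $z_i=\iota z_j$, except that
$\omega^{(0)}_2$ also has the pole of $B$ on the diagonal. A form $\eta$ is
\emph{odd} if $\iota^*\eta=-\eta$. With $\cS(\xi)=(e^{\xi/2}-e^{-\xi/2})/\xi$ and
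$x_i=x(z_i)$, put
\begin{align}
\cT(t;z,I)&=\sum_{g\geq0,\,k\geq1}\frac{\hbar^{2g-2+2k}t^k}{k!}
\Big[\prod_{i=1}^k\cS(\hbar t\partial_{x_i})\,
\frac{\omega^{(g)}_{k+|I|}(z_1,\dots,z_k,I)}{dx_1\cdots dx_k}\Big]_{z_1=\dots=z_k=z}\;,
\label{defT}\\
\cF(t;z,I)&=\frac{dx}{t}\,e^{\cT(t;z,\emptyset)-ts}
\sum_{\{I_1,\dots,I_l\}}\prod_{j=1}^l\cT(t;z,I_j)\;.\label{defF}
\end{align}
In \eqref{defT} we subtract $(x_1-x_2)^{-2}$ from the fraction if
$(g,k,I)=(0,2,\emptyset)$. The sum in \eqref{defF} runs over the set partitions of
$I$. We call the elements of $I$ \emph{spectators}.

Let $h$ be holomorphic at the relevant values of $s$, with $x_h:=x+h(s)$ not
constant. Define
\begin{align}
\cG_h&=\exp\Big(\sum_{(m,i)\neq(0,0)}
\frac{(\hbar/2)^{2m}\alpha^{2m+1}}{(2m+1)!\,i!}\,h^{(2m+i)}(s)\,\partial_t^i\Big)\cF\;,
\label{defG}\\
\sT_h\cF&=e^{-ts}\sum_{r\geq0}\Big(-d\,\frac1{dx_h}\Big)^r[\alpha^r]\,e^{ts}\cG_h\;,
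\qquad T_h\omega^{(g)}_{|I|+1}=[\hbar^{2g}t^0]\,\sT_h\cF\;.\label{defTh}
\end{align}
For $I=\emptyset$ the leading term $dx/t$ of $\cF$ is replaced by $-ds/\alpha$ in
\eqref{defG}, the $\hbar^0$-term of $\sT_h\cF$ is defined as $dx_h/t$, and
$T_h\omega^{(0)}_1:=s\,dx_h$.

\begin{facts}\label{facts}
\begin{enumerate}
\item For $(g,I)\neq(0,\emptyset)$, $[\hbar^{2g}]\cF$ is a polynomial in $t$ with
constant term $\omega^{(g)}_{|I|+1}$. Its other coefficients involve lower levels
only. Indeed, a factor of level $\chi'$ with $k$ arguments at $z$ and $2m$
derivatives contributes $\chi'+k+2m\geq1$ to $2g+|I|$. Hence
\[
T_h\omega^{(g)}_{|I|+1}=\omega^{(g)}_{|I|+1}+d\theta_h\;,
\]
where $\theta_h$ is a finite expression in lower levels, and
$T_h\omega^{(0)}_2=\omega^{(0)}_2$.

\item In each term of $\cF$ or $\theta_h$, a spectator occurs in exactly one factor.
Linear properties in a spectator, such as being odd, normalised or holomorphic at a
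point, are therefore inherited from the factors.

\item Let $h=U'$ be a polynomial times a formal parameter, take $a=x$ as local
coordinate, and put
$L_h=\hbar^{-1}\big(U(\partial_t+\frac\hbar2\partial_a)
-U(\partial_t-\frac\hbar2\partial_a)\big)$. Then
\begin{equation}\label{Lagrange}
\Big(e^{-L_h}\,\frac{e^{ts}\cF}{dx}\Big)\Big|_{a=x_h}dx_h=e^{ts}\,\sT_h\cF\;.
\end{equation}
To see this, write $-\alpha$ for $\partial_a$ acting last. Then $e^{-L_h}$ turns
$e^{ts}\cF$ into $e^{\alpha h(s)}e^{ts}\cG_h$. Lagrange's formula
$\sum_k\frac{1}{k!}(-\partial_a)^k(h(s)^kA)\big|_{a=x_h}=A\,dx/dx_h$ sums the factor
$e^{\alpha h(s)}$. The convention for $dx/t$ comes from
$\partial_a(e^{ts}/t)=e^{ts}\partial_as$. At order $\hbar^0$ this term becomes
$e^{t\tilde s(a)}/t$, where $\tilde s(x_h)=s$.

\item By \eqref{Lagrange}, $\sT_{h_2}\sT_{h_1}=\sT_{h_1+h_2}$, where $\sT_{h_2}$
refers to the covering $x_{h_1}$. In each order both sides are rational in the formal
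parameter and contain finitely many derivatives of $h_1,h_2$, so the rule holds for
all $h_1,h_2$. For the odd covering $X$ and a polynomial $h$, \eqref{defTh} gives
$\sT_h\iota^*=\iota^*\sT_{-h}$.
\end{enumerate}
\end{facts}

We say that the \emph{loop equations} hold at $p$ if every coefficient of
$e^{ts}\cF$ has holomorphic push-forward under the germ of $x$ at $p$. Let
$\beta\notin\Fix$ be a simple zero of $dx$ with $ds(\beta)\neq0$. There the
coefficient of $t^0$ gives the linear loop equation. The coefficient of $t^1$, after
subtracting the square of the linear equation, gives the quadratic one. Together
they say that the principal part of $\omega^{(g)}_{|I|+1}$ at $\beta$ is that of
\eqref{TR}; see \cite{BEO15,BS17}.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(a)] Let $x$, $s$ and the coefficients of $\cF$ be holomorphic at $p$, and $h$
at $s(p)$. Then $e^{ts}\sT_h\cF$ has holomorphic push-forward under $x_h$ at $p$. If
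$dx_h(p)\neq0$, it is holomorphic at $p$.
\item[(b)] Let $x$ be a local coordinate at $p$ and let $s$ have a pole of order
$\ell$ there. Let $h$ be constant, or let $h(s)$ have a pole of order $\ell'\geq1$
and $h^{(i)}(s)$ a pole of order at most $\ell'-i\ell$. Suppose that, apart from
$dx/t$, the form $[t^j]\cF$ is holomorphic at $p$ for $j=0$ and has a pole of order
at most $j\ell+1$ for $j\geq1$. Then $T_h\omega^{(g)}_{|I|+1}$ is holomorphic at $p$
for $(g,I)\neq(0,\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The push-forward preserves holomorphic forms and commutes with $d\frac1{dx_h}$.

(b) The case of constant $h$ is trivial. Otherwise the coefficient of
$\alpha^r\partial_t^j$ in the exponential in \eqref{defG} has a pole of order at
most $r\ell'-j\ell$. So $[\alpha^rt^0]\cG_h$ has a pole of order at most $r\ell'+1$.
This bound includes the contribution of $-ds/\alpha$, which comes with a factor with
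$m\geq1$ and has order at most $(\ell+1)+(r+1)\ell'-2\ell'-2\ell$. Each
$d\frac1{dx_h}$ lowers the bound by $\ell'$. For $r\geq1$ we obtain an exact form
with at most a simple pole, hence a holomorphic form. The term $r=0$ is $[t^0]\cF$.
\end{proof}

\section{Translation into operators}\label{sec:op}

Let $D\subset\mathbb{C}$ be open. A \emph{functional} is a formal series
$Y[\nu]=\sum_n\int Y_n\,d\nu^{\otimes n}$ in a finitely supported complex measure
$\nu$ on $D$, with $Y_n$ symmetric and holomorphic on $D^n$. The $Y_n$ may depend on
$\hbar$ and on further formal parameters. For $a\notin\supp\nu$ and
$a_\pm=a\pm\hbar t/2$ we define, as a series in $t$,
\[
(\bV(a,t)Y)[\nu]=\frac1t\exp\Big(\frac1\hbar\int\log\frac{b-a_-}{b-a_+}\,d\nu(b)\Big)
\,Y[\nu+\hbar\delta_{a_-}-\hbar\delta_{a_+}]\;.
\]
Its constant term is
$\bJ(a)=-\hbar^2\partial_a\frac{\delta}{\delta\nu(a)}+\int\frac{d\nu(b)}{b-a}$.
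These operators commute at different points $a$. For a polynomial $h=U'$ with
$U(0)=0$ put
\[
(\cH_hY)[\nu]=\hbar^{-2}\,U(\partial_t)\sum_{b\in\supp\nu}
\Res_{a=b}\,(\bV(a,t)Y)[\nu]\,da\,\Big|_{t=0}\;.
\]
The residues add up to one contour integral, so $\cH_hY$ is again a functional on
$D$. It vanishes at $\nu=0$.

\begin{lemma}\label{lem:op}
Let $Y$ be polynomial in $\nu$, let $\nu=\hbar\sum_k\epsilon_k\delta_{b_k}$ with
$\epsilon_k=\pm1$, and put $\Pi=\prod_{k<l}(b_k-b_l)^{\epsilon_k\epsilon_l}$. Then
\begin{equation}\label{radial}
\cH_hY=-\hbar^{-1}\,\Pi^{-1}\sum_k\epsilon_k\,
U(-\hbar\epsilon_k\partial_{b_k})\,\Pi\,Y\;.
\end{equation}
On all functionals, with $h$ multiplied by a formal parameter,
\begin{equation}\label{conj}
e^{-L_h}\,\bV(a,t)=e^{\cH_h}\,\bV(a,t)\,e^{-\cH_h}\;.
\end{equation}
\end{lemma}

\begin{proof}
For such $\nu$ and small $t$, the prefactor in $\bV$ is
$\frac1t\prod_k\big(\frac{a_--b_k}{a_+-b_k}\big)^{\epsilon_k}$. It has a simple pole
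at $a_+=b_k$ if $\epsilon_k=1$, and at $a_-=b_k$ if $\epsilon_k=-1$. In both cases
the shifted measure is $\nu$ with $b_k$ replaced by $b_k-\hbar t\epsilon_k$. The
residue is therefore
$-\hbar\epsilon_k\Pi^{-1}e^{-\hbar t\epsilon_k\partial_{b_k}}\Pi Y$, which proves
\eqref{radial}.

Next, $\Pi\cdot(\bV Y)[\nu]$ is $-\hbar$ times the value of $\Pi Y$ on the
configuration enlarged by $a_-$ with sign $+1$ and $a_+$ with sign $-1$. Apply
\eqref{radial} to both configurations. Since
$\pm\hbar\partial_{a_\pm}=\partial_t\pm\frac\hbar2\partial_a$, the two extra points
contribute $L_h$, so that $\bV\cH_hY=(\cH_h+L_h)\bV Y$ at $\nu$.

A polynomial functional which vanishes on all measures $\hbar\sum_k\delta_{b_k}$ is
zero: letting points coalesce produces arbitrary masses in $\hbar\mathbb{N}$. So the
last identity holds for all $\nu$. It extends to formal series $Y$, because $\cH_h$
and each coefficient of $\bV$ change the degree in $\nu$ by a bounded amount. As
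$L_h$ commutes with $\cH_h$, we obtain \eqref{conj}.
\end{proof}

We can apply $T_h$ to several arguments in turn, treating those already transformed
as spectators. The following properties are known from \cite{ABDKS22} for linear $h$.

\begin{proposition}\label{prop:flow}
Let $h$ be a polynomial. For every system the following holds.
\begin{enumerate}
\item The transformations of different arguments commute.
\item At positive level there is no pole on the diagonal between two transformed
arguments.
\item $\sT_h\cF$ is given by \eqref{defT} and \eqref{defF}, with $x$ replaced by
$x_h$ and with the arguments $z_1,\dots,z_k$ transformed.
\end{enumerate}
In particular, transforming all arguments gives a system for $(x_h,s)$, from which
$T_{-h}$ in all arguments recovers the original one.
\end{proposition}

\begin{proof}
It suffices to work near generic points, with finitely many of the differentials.
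We may multiply $h$ by a formal parameter, because all expressions are rational in
it. Choose small discs around the points, on whose union $x$ is injective, and let
$D$ be the image. Choose symmetric holomorphic $F_{g,n}$ on $D^n$ with
\[
(-1)^n\partial_{x_1}\cdots\partial_{x_n}F_{g,n}
=\frac{\omega^{(g)}_n}{dx_1\cdots dx_n}-\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}\;,
\]
and put $Y=\exp\sum_{g,n}\frac{\hbar^{2g-2}}{n!}\int F_{g,n}\,d\nu^{\otimes n}$.
With $a=x(z)$ and $b_j=x(u_j)$, Taylor's formula gives
\begin{equation}\label{Taylor}
\frac{e^{ts}\cF(t;z,I)}{dx(z)\prod_jdx(u_j)}
=\prod_j\Big(-\partial_{b_j}\frac{\delta}{\delta\nu(b_j)}\Big)
\frac{\bV(a,t)Y}{Y}\Big|_{\nu=0}\;.
\end{equation}
Up to the factor $\hbar^{2|I|}$, this is the connected correlator of $\bV(a,t)$ and
the $\bJ(b_j)$ for the expectation $A\mapsto(AY)[0]$. By \eqref{Lagrange},
transforming an argument means replacing $\bJ(a)$ by $[t^0]e^{-L_h}\bV(a,t)$.
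Operators at different points commute, which gives (1).

For (2) and (3), let the arguments in question lie in one disc $D'$, and let $A_j$
be the operators at the spectator points, outside $D'$. With commuting parameters
$\tau_j$ of square zero,
\[
Y'=e^{-\cH_h}\prod_j(1+\tau_jA_j)\,Y
\]
is a functional on $D'$. We have \eqref{conj}, and $e^{\cH_h}$ does not change the
value at $\nu=0$. Hence the correlators of the transformed operators and the $A_j$
for $Y$ are the $\tau$-coefficients of the correlators of $\bV$ and $\bJ$ for $Y'$.
The connected correlators of $\bJ$ for $Y'$ are derivatives of $\log Y'$, apart from
the term $\hbar^2(a_1-a_2)^{-2}$ for two points. This gives (2). Formula
\eqref{Taylor} for $Y'$ gives (3). The last assertion follows from (3) and
Facts~\ref{facts}(4).
\end{proof}

\section{The poles in the first argument}\label{sec:first}

We prove Theorem~\ref{thm:sym} by induction on the level. Fix $(g,n)$ of level
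$\chi\geq1$. Assume that the differentials of lower level have been constructed, are
symmetric and satisfy (i)--(iii), and that their transforms under $T_f$ are odd in
the transformed argument. At level $0$, the last property holds because
$T_f\omega^{(0)}_2=\omega^{(0)}_2$. Setting all higher levels to zero gives the
\emph{truncated system}, which defines the functions $\theta_h$ of level $\chi$. We
abbreviate $\omega=\omega^{(g)}_n$.

\begin{lemma}\label{lem:reflect}
For any choice of $\omega$ one has
\[
[\hbar^{2g}]\big(\sT_{2f}\cF+\iota^*\cF\big)=(1+\iota^*)(\omega+d\theta_f)\;.
\]
In particular $d\theta_{2f}=(1+\iota^*)d\theta_f$. Condition \textup{(ii)} is
equivalent to $T_f\omega$ being odd, and it implies
\begin{equation}\label{invpar}
\iota^*\cF=-\sT_{2f}\cF\;.
\end{equation}
\end{lemma}

\begin{proof}
Both sides depend on $\omega$ through $(1+\iota^*)\omega$, so we may use the
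truncated system. By Proposition~\ref{prop:flow}(1) and Facts~\ref{facts}(2), a
differential of lower level with several transformed arguments is odd in each of
them. Since $X$ is odd and $s$ is even, Proposition~\ref{prop:flow}(3) shows that
$(1+\iota^*)\sT_f\cF$ vanishes below order $\hbar^{2g}$. At order $\hbar^{2g}$ it
equals $(1+\iota^*)d\theta_f$, which does not depend on $t$. Now apply $\sT_f$ for
the covering $X$. This leaves the constant term of such a leading coefficient
unchanged, and in fact the whole coefficient: we show this next.

By Facts~\ref{facts}(4), $\sT_f$ turns $(1+\iota^*)\sT_f\cF$ into
$\sT_{2f}\cF+\iota^*\cF$. On a leading coefficient which does not depend on $t$, the
exponential in \eqref{defG} acts as the identity, so only $r=0$ contributes to
\eqref{defTh}. The assertion follows.
\end{proof}

Condition (ii) reads $(1+\iota^*)\omega=-d\theta_{2f}$. By (i), $\iota^*\omega$ is
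holomorphic on $\cB\cup\iota I$, so there $\omega$ must have the principal parts of
$-d\theta_{2f}$. By (iii), on $\Fix$ it must have those of $-d\theta_f$. The only
normalised form with these principal parts and no other poles is
\begin{equation}\label{rec}
\omega(z,I)=\sum_{p\in\cB\cup\iota I}\Res_{q=p}B(z,q)\,\theta_{2f}(q,I)
+\sum_{p\in\Fix}\Res_{q=p}B(z,q)\,\theta_f(q,I)\;.
\end{equation}
This proves uniqueness. Conversely, \eqref{rec} satisfies (i) and (iii). It is
meromorphic on $\Sigma^n$, with poles on divisors $z_i=\mathrm{const}$,
$z_i=z_j$, $z_i=\iota z_j$ at most, and it is symmetric in $I$.

To verify (ii), consider the form
\[
(1+\iota^*)\omega+d\theta_{2f}=(1+\iota^*)(\omega+d\theta_f)\;.
\]
By the left side, it is holomorphic on $\cB\cup\iota I$. It is also holomorphic
outside $\cB\cup\iota\cB\cup I\cup\iota I\cup\Fix$, because there $s$ is finite and
$x,y$ are local coordinates. By the right side, it is $\iota$-invariant and
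holomorphic on $\Fix$. So it is holomorphic everywhere. Being normalised, it vanishes.

\section{The poles in the second argument}\label{sec:second}

Write $I=\{z_2\}\cup I'$ and $z=z_1$. We show that $\omega(z_1,z_2,I')$ also
satisfies (i)--(iii) in the variable $z_2$. Uniqueness then gives
$\omega(z_1,z_2,I')=\omega(z_2,z_1,I')$, and so the full symmetry.

\begin{lemma}
Condition \textup{(i)} holds in $z_2$.
\end{lemma}

\begin{proof}
Take $z_1,I'$ generic and $p\notin\cB\cup\Fix\cup\iota I'\cup\{\iota z_1\}$. For
$z_2$ near $p$, write \eqref{rec} as a sum of integrals over fixed small circles
around the points of the set $\cB\cup\iota I'\cup\{\iota p\}\cup\Fix$. The circle
around $\iota p$ encloses no unwanted pole, since $\iota p\notin\iota\cB\cup I'$. No
circle encloses $z_1$ or $z_2$. For $q$ on the circles, $\theta_h(q,z_2,I')$ is
holomorphic at $z_2=p$ by the induction hypothesis. Hence so is $\omega$.

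For generic $q$, $\theta_h(q,z_2,I')$ is normalised in $z_2$ by
Facts~\ref{facts}(2). The same is then true of the residues in \eqref{rec} at points
that do not depend on $z_2$. For the residue at $q=\iota z_2$, choose a local
primitive $\vartheta$ of $\theta_{2f}$ in $z_2$, meromorphic near a generic point of
the antidiagonal. It is unique up to a function of $q$ which is holomorphic there.
So $\Res_{q=\iota z_2}B(z_1,q)\vartheta$ is a single-valued function of $z_2$ outside
a finite set. Its differential is the residue in question, which is therefore
normalised too.
\end{proof}

\begin{lemma}
Conditions \textup{(ii)} and \textup{(iii)} hold in $z_2$.
\end{lemma}

\begin{proof}
Let $\Theta_1$, $\Theta_2$, $\Theta_{12}$ be the differentials of type $(g,n)$
obtained from the truncated system by applying $T_f$ to $z_1$, to $z_2$ and to both.
By Lemma~\ref{lem:reflect} we have to show that $\omega+\Theta_2$ is odd in $z_2$ and
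has no pole on $z_2\in\Fix$. Put $\Xi=\omega+\Theta_{12}$.

The difference $\Theta_{12}-\Theta_1$ is the expression $d\theta_f$ in $z_2$, formed
from lower levels in which the spectator $z_1$ is transformed. By
Facts~\ref{facts}(2) it is odd in $z_1$ and has no pole on $z_1\in\Fix$. The same
holds for $\omega+\Theta_1$ by sec.~\ref{sec:first}, hence for $\Xi$. By (i) and
Proposition~\ref{prop:flow}(2), $\Xi$ has no pole on $z_1=z_2$. Being odd, it has
none on $z_1=\iota z_2$.

By Proposition~\ref{prop:flow}(1) we can argue in the other order:
$\Theta_{12}-\Theta_2$ is odd in $z_2$ and has no pole on $z_2\in\Fix$. Thus
$\omega+\Theta_2$ and $\Xi$ have the same even part in $z_2$ and the same principal
parts at $z_2\in\Fix$. Let $\eta(z_1)$ be this even part, for generic $z_2$, or a
coefficient of one of these principal parts.

Computed from $\Xi$, the form $\eta$ is odd and holomorphic on $\Fix$, and in the
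first case also at $z_2$ and $\iota z_2$. Computed from $\omega+\Theta_2$, it is
normalised, and all its other poles lie in $\cB\cup\iota I'$. This set is disjoint
from its image under $\iota$, so an odd form cannot have poles only there. Hence
$\eta$ is holomorphic and normalised, which means $\eta=0$.
\end{proof}

This completes the induction. Finally, let $p\in\cB$ be a point where $x,s$ are
finite and $dy\neq0$. Then $x$ is a local coordinate at $\iota p$, so $\cF$ is
holomorphic at $\iota p$ by (i). Now \eqref{invpar} and Lemma~\ref{lem:transfer}(a)
give the loop equations at $p$. Theorem~\ref{thm:sym} is proved.

\begin{example}\label{ex:HSW}
Let $\Sigma=\mathbb{P}^1$, $s=y-x$ and $f(s)=s/2$. Then $\cG_{2f}=\cF(t+\alpha)$,
and the genus-zero part of $[t^{l-1}]\cF$ is
$\frac{dx}{l!}\sum_{I_1\sqcup\dots\sqcup I_l=I}\prod_j\omega^{(0)}_{|I_j|+1}(z,I_j)/dx$.
Evaluating the residue in \eqref{inv0} as a derivative in $y$ shows that (ii) is
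\eqref{inv0}. The solution considered in \cite{HW25b,HSW26} has poles only at the
ramification points and on $\iota I$. In that setting $x$ is unramified at the fixed
points, hence so is $X$, and (iii) is automatic for $g=0$. This solution is therefore
the genus-zero part of Theorem~\ref{thm:sym}. No identity for partitions is needed
for its symmetry.
\end{example}

\section{The involution identity of the matrix model}\label{sec:model}

Put $\hbar=1/N$, but treat it as independent of the size of the matrices, so that
$\mu=\hbar\sum_i\delta_{E_i}$. The Gaussian integral $Z_0$ is given, up to a
constant, by
\[
\hbar^2\log Z_0=-\frac12\iint\log(b+b')\,d\mu(b)\,d\mu(b')
+\frac{\kappa^2}{4}\int\frac{d\mu(b)}{b}\;.
\]
The Gaussian is centred at $\phi_*(E)$, where $\phi_*(b)=-\kappa/(2b)$. Expanding
around this point, the coefficient of $\lambda^j$ in $F_g$ becomes a finite sum over
connected ribbon graphs of genus $g$ with $j$ vertices. Each face carries a label $b$
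which is integrated against $\mu$, and each edge has the weight $1/(b+b')$. Each
vertex carries a divided difference of $P'$ (a value of $P$ if it is isolated) at the
points $\phi_*(b)$ of its corners. Two consequences will be used.
\begin{itemize}
\item Each $\lambda$-coefficient of $\Omega^{(g)}_n$ is polynomial in $\kappa$ and
in the masses, and rational in $a_1$. Apart from $(a_1-a_2)^{-2}$, it has poles only
at $0$, $-e_k$ and $-a_j$. It vanishes at $a_1=\infty$, to second order unless
$(g,n)=(0,1)$.
\item For a given genus and given numbers of vertices and faces, the valencies are
bounded independently of $P$, by Euler's formula.
\end{itemize}

Put $\bW(a,t)=(\bV(a,t)Z)[\mu]/Z[\mu]$. The computation \eqref{Taylor}, now at
$\nu=\mu$, shows that $\bW$ and its derivatives in $\mu$ are the functions
$e^{ts}\cF/da$ of the system $\Omega^{(g)}_n$. Here $s$ stands for
\[
\mathsf{s}(a)=\Omega^{(0)}_1(a)+\sum_k\frac{m_k}{e_k-a}\;.
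\]
For the Gaussian, a direct substitution gives $\bV Z_0=\bW_0\,\rho\,Z_0$ with
\begin{align*}
\bW_0&=\frac1t\Big(1-\frac{\hbar^2t^2}{4a^2}\Big)^{-1/2}
\exp\frac{t\kappa^2}{4a^2-\hbar^2t^2}\;,\\
\rho&=\exp\Big(\frac1\hbar\int\log\frac{(b-a_-)(b+a_+)}{(b-a_+)(b+a_-)}\,d\mu(b)\Big)\;.
\end{align*}
Both are even in $a$.

If $P$ is not even and $\kappa\neq0$, we define $e^{-L_{\hat f}}\bW$ by the right side
of \eqref{Lagrange}. Its coefficients are Laurent series at $a=0$, and we use the
branch $\sqrt{\mathsf{s}(a)}=\phi_*(a)(1+O(a^2)+O(\lambda))$.

\begin{proposition}\label{prop:model}
Let $\kappa\neq0$ or let $P$ be even. Then, order by order in $\lambda$,
\begin{enumerate}
\item $e^{-L_f}\bW$ is even in $a$;
\item $e^{-L_{\hat f}}\bW=\bW_0R$, where $R=1+O(t)$ is holomorphic at $a=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $P$ be even, $\lambda P(\phi)=U(\phi^2)$, so that $f=\hat f=U'$. The
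insertion of $\Tr U(\Phi^2)$ is produced by the operator $\Tr U(-\hbar\partial_E)$.
By Harish-Chandra \cite{HC57}, this operator acts on conjugation-invariant functions
of $E$ as $\Delta^{-1}\sum_iU(-\hbar\partial_{E_i})\Delta$, where $\Delta$ is the
Vandermonde determinant. The proof of \eqref{radial} applies equally to polynomial
multiples of $Z_0$. Hence $Z=e^{\cH_f}Z_0$ for matrices of every size. In each order
in $\lambda$ the quotient by $Z_0$ is polynomial in $\mu$, so this holds for all
$\mu$. Now \eqref{conj} gives
\begin{equation}\label{key}
e^{-L_{\hat f}}\bW=\bW_0R\;,\qquad
R=\frac{e^{\cH_{\hat f}}(\rho Z_0)}{e^{\cH_{\hat f}}Z_0}\;.
\end{equation}
The variable $a$ enters $R$ only through $\rho$. So the coefficients of $R$ are even
rational functions of $a$ with poles only at $\pm e_k$. This proves (1) and (2).

Now let $P$ be arbitrary and $\kappa\neq0$. We expand in the masses as well as in
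$\lambda$ and $\hbar$. Apart from the leading $1/t$, each coefficient of $\bW$ is
then $e^{t\kappa^2/(4a^2)}$ times a polynomial in $t$. On such expressions $L_h$ acts
through the Taylor series of $h$ at $\kappa^2/(4a^2)$. For $h=\hat f$ we take the
branch $\phi=\phi_*(a)$.

Consider one coefficient in \eqref{key}. On the left it depends only on finitely many
derivatives of $P$ at $\phi_*(a)$ and at the $\phi_*(e_k)$, and their number does not
depend on $P$. On the right, the residues in $\cH_{\hat f}$ are taken at the $e_k$,
again of $e^{t\kappa^2/(4b^2)}$ times polynomials in $t$. So, for even $P$, a
coefficient of $R$ is a universal polynomial in finitely many derivatives of $U$ at
the points $\kappa^2/(4e_k^2)$. The coefficients of this polynomial are even rational
functions of $a$ with poles only at $\pm e_k$.

Take $\kappa<0$ and $a>0$, $a\neq e_k$. Then $\phi_*(a)$ and the $\phi_*(e_k)$ are
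distinct positive numbers. By Hermite interpolation in $\phi^2$, there is an even
polynomial without constant term which agrees with $P$ at these points to any
prescribed order. Therefore $e^{-L_{\hat f}}\bW=\bW_0R$ holds for $P$, with $R$ given
by the same universal polynomials. Both sides are rational in $a$ and $\kappa$, so the
restrictions on them can be dropped. The Laurent coefficients at $a=0$ of the left
side, as defined before the proposition, are polynomials in the masses. So we can
undo the expansion in the masses, and (2) follows.

The function $h=\hat f-f$ and all its derivatives in $s$ are odd in $\phi$. Hence
$h^{(i)}(\kappa^2/(4a^2))$ is odd in $a$. Since $L_h$ contains only odd powers of
$\partial_a$, it commutes with $a\mapsto-a$. Thus
$e^{-L_f}\bW=e^{L_h}(\bW_0R)$ is even. Its coefficients in $\lambda,\hbar,t$ are
polynomial in the masses, which proves (1).
\end{proof}

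For odd $P$, statement (1) reflects the theorem of \cite{DIZ93} that Gaussian averages
of odd traces depend only on the odd traces of $E^{-1}$. Both statements persist
under differentiation in $\mu$, so they hold in the presence of spectators.

\section{The poles near \texorpdfstring{$z=-e_k$ and $z=0$}{z=-e(k) and z=0}}
\label{sec:poles}

We first identify the curve. Write $s=\gamma^2z^{-2}(1+z^2r(z)/\gamma^2)$ with $r$
holomorphic at $0$. The binomial series shows that $[\hat f(s)]_0$ and the left sides
of \eqref{param} are polynomial in $\gamma$. By the implicit function theorem,
\eqref{param} has a unique solution near $\lambda=0$, holomorphic in
$(\kappa,\lambda)$. If $P$ is even and $\kappa=0$, then $\gamma=0$. Comparing
principal parts and values at $\infty$ gives $x+x\circ\iota=-2f(s)$.

Near $z=0$ put $\hat x=x+\hat f(s)=X+(\hat f-f)(s)$. This function is odd, and by
\eqref{curve} it is holomorphic at $0$. Until the last paragraph of the proof we
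assume $\kappa\neq0$, or $\kappa=0$ and $P$ even.

\begin{lemma}\label{lem:curve}
One has $\mathsf{s}(x(z))=s(z)$, and $\omega^{(0)}_2$ is given by \eqref{om02}.
\end{lemma}

\begin{proof}
Define $\tilde{\mathsf{s}}$ and $\hat{\mathsf{s}}$ by
$\tilde{\mathsf{s}}(a+f(\mathsf{s}(a)))=\mathsf{s}(a)
=\hat{\mathsf{s}}(a+\hat f(\mathsf{s}(a)))$. Order by order in $\lambda$ we know:
\begin{itemize}
\item $\mathsf{s}-\sum_km_k/(e_k-a)$ is rational, has poles only at $0$ and $-e_k$,
and vanishes at $\infty$;
\item $\tilde{\mathsf{s}}$ is even, and $\hat{\mathsf{s}}-\kappa^2/(4a^2)$ is
holomorphic at $0$.
\end{itemize}
The second item is the genus-zero part of Proposition~\ref{prop:model}. Together with
the value at $\lambda=0$, these properties determine $\mathsf{s}$. Indeed, at the
first order where two solutions differ, the difference is also that of their
$\tilde{\mathsf{s}}$ and of their $\hat{\mathsf{s}}$. So it is even and holomorphic
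at $0$ and $e_k$. It vanishes at $\infty$, and hence is zero.

The function $s\circ x^{-1}$ has the same value at $\lambda=0$ and the same
properties. The first follows from the first two equations in \eqref{param}.
Evenness holds because $X$ is odd and $s$ is even. For $\kappa\neq0$, the third
equation says $\hat x=-\kappa/(2\phi)+O(z^3)$, so that $s=\kappa^2/(4\hat x^2)+O(1)$.
For $\kappa=0$, $s$ is holomorphic at $0$.

Since $T_h\omega^{(0)}_2=\omega^{(0)}_2$, Proposition~\ref{prop:model} shows that the
coefficients of $\omega^{(0)}_2(z,u)$ are odd and holomorphic at $z=0$. They are
holomorphic at $e_k$ and $\infty$, and the pole at $z=u$ is that of $B$. Their
difference from \eqref{om02} is thus holomorphic on $\mathbb{P}^1$, hence zero.
\end{proof}

By \eqref{Lagrange}, Proposition~\ref{prop:model}(1) now says that $\sT_f\cF$ is odd.
As in Lemma~\ref{lem:reflect}, this gives \eqref{invpar} as an identity of series in
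$\lambda$.

Fix small disjoint closed discs $D_0$, $D_k$ and $D_{-k}=-D_k$ around $0$, $e_k$ and
$-e_k$. For $|\lambda|$ small enough, $x$ is a coordinate on $D_k$ and $\hat x$ is a
coordinate on $D_0$. If $\kappa\neq0$, the function $z\phi$ is holomorphic and
non-zero on $D_0$. The points $\pm\varepsilon_k$ and the zeros of $dx$ and $dX$ lie
in the interior of the discs.

In each disc, $x$ and $X$ have the form $\xi+\lambda\psi$. Here $\xi$ is a coordinate,
and $\psi$ is holomorphic or has a pole of fixed order at the pole of $s$. For small
$\lambda\neq0$, such a function has only simple critical points, and they tend to the
pole of $s$. So the zeros of $dx$ and $dX$ are simple and are not zeros of $ds$.

\begin{lemma}\label{lem:conv}
For small $|\lambda|$, with $z_i$ outside the discs and $z_i\neq-z_j$, the series
$\omega^{(g)}_n$ of positive level converge locally uniformly. Their sums are rational
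and form a system, whose poles $z_i=\mathrm{const}$ lie in $D_0\cup\bigcup_kD_{-k}$.
\end{lemma}

\begin{proof}
We use induction on the level. In each order in $\lambda$, the form $\omega(z,I)$ is
rational in $z$, with poles only at $0$, $-e_k$ and $-u_j$. By \eqref{invpar}, its
principal parts at $-e_k$ and $-u_j$ are those of $-d\theta_{2f}$. By
Proposition~\ref{prop:model}(2), $T_{\hat f}\omega$ is holomorphic at $0$. So, order
by order,
\[
\omega(z,I)=\sum_{p\in\{-e_k\}\cup\iota I}\Res_{q=p}B(z,q)\,\theta_{2f}(q,I)
+\Res_{q=0}B(z,q)\,\theta_{\hat f}(q,I)\;.
\]
Replace the residues by integrals over small circles around the $-u_j$ and over
circles slightly larger than $D_{-k}$ and $D_0$. On these circles the integrands are
holomorphic in $\lambda$ by induction, so the series converges. For fixed $\lambda$
the integrands are meromorphic inside the circles and rational in $z$ and $I$.
Evaluating the residues shows that $\omega$ is rational, with poles in $z$ only in
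$D_0\cup\bigcup_kD_{-k}\cup\iota I$. It is symmetric by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Take $\lambda\neq0$ small and the spectators outside the discs. By
Lemma~\ref{lem:conv}, \eqref{invpar} and the oddness of $\sT_f\cF$ are now identities
of rational functions. We examine $\cF$ and $\sT_f\cF$ in each disc.

\emph{The discs $D_{\pm k}$.} On $D_k\setminus\{\varepsilon_k\}$ the coefficients of
$\cF$ are holomorphic. At $\varepsilon_k$ the only singular factors in \eqref{defF}
are the terms $t^{2m+1}\partial_x^{2m}s$ with $m\geq1$. So $[t^j]\cF$ has a pole of
order at most $j+1$, and none for $j=0$. Apply Lemma~\ref{lem:transfer}, with
$\ell=1$, to $h=2f$ and to $h=f$.

For $h=2f$, \eqref{invpar} shows that the poles of $\omega$ in $D_{-k}$ are zeros of
$dx$, and that the loop equations hold there. For $h=f$, the poles of $T_f\omega$ in
$D_k$ are zeros of $dX$, and $e^{ts}\sT_f\cF$ has holomorphic push-forward under $X$
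at them. By oddness the same is true in $D_{-k}$.

\emph{The disc $D_0$.} Put $\hat\cF=\sT_{\hat f}\cF$. By
Proposition~\ref{prop:model}(2), each $\lambda$-coefficient of $\hat\cF$ is
holomorphic on $D_0\setminus\{0\}$. Its pole at $0$ comes from the terms
$t^{2m}\hat x^{-2m}$ and $t^{2m+1}\hat x^{-2m-2}$, $m\geq1$, in $\log(t\bW_0)$. So
$[t^j]\hat\cF$ has a pole of order at most $\frac43(j+1)\leq2j+1$ for $j\geq1$, and
none for $j=0$. The Laurent coefficients of $\hat\cF$ on $\partial D_0$ are
holomorphic in $\lambda$. Hence these statements also hold for fixed $\lambda$.

Now $\cF=\sT_{-\hat f}\hat\cF$ and $\sT_f\cF=\sT_{f-\hat f}\hat\cF$. If
$\kappa\neq0$, both $\hat f$ and $\hat f-f$ are polynomials in $\phi$, so
Lemma~\ref{lem:transfer} applies with $\ell=2$. It shows that the poles of $\omega$
and $T_f\omega$ in $D_0$ are zeros of $dx$ and $dX$ respectively, and that the
corresponding push-forwards are holomorphic. If $\kappa=0$ and $P$ is even, then
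$T_f\omega=T_{\hat f}\omega$ is holomorphic on $D_0$, and $\omega$ is holomorphic on
$D_0\setminus\{0\}$.

\emph{The remaining points.} At a finite point outside the discs and outside
$I\cup\iota I$, $\cF$ is holomorphic and $dX\neq0$, so $T_f\omega$ is holomorphic. By
the ribbon graph expansion, the coefficients of $\bW$ are bounded at $a=\infty$. As
$L_f$ contains a factor $\partial_a$, the form $T_f\omega$ is holomorphic at $\infty$
in each order in $\lambda$. By the argument with Laurent coefficients, this is also
true for fixed $\lambda$.

This proves (a) and (b). For $\kappa=0$ we have verified (i)--(iii), which identifies
$\omega$ with the solution in Theorem~\ref{thm:sym}.

For (c), apply $T_f$ to all arguments and call the resulting system $\tilde\omega$.
By Facts~\ref{facts}(2), the properties of $\sT_f\cF$ in $z$ survive the
transformation of the spectators. So $\tilde\omega$ is odd, and at positive level its
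poles in $z$ lie at the zeros of $dX$ or in $I\cup\iota I$. By
Proposition~\ref{prop:flow}(2) there are none in $I$, and by oddness none in
$\iota I$. By Proposition~\ref{prop:flow}(3), the loop equations hold at the zeros of
$dX$. Thus $\tilde\omega$ is the sum of its principal parts \eqref{TR}, and applying
$T_{-f}$ in every argument gives back $\omega$.

It remains to treat $\kappa=0$ for $P$ not even. For fixed generic $z_i$, each
$\lambda$-coefficient of $\omega^{(g)}_n$ is holomorphic in $\kappa$. This gives the
statement on limits and extends Lemma~\ref{lem:curve} to $\kappa=0$. The expression
in (c) is a rational function of $(\lambda,\gamma,\varepsilon_k,c_k)$. Its
denominator can be chosen non-zero wherever $\lambda\gamma\neq0$ and the zeros of
$dX$ are simple and not zeros of $ds$. So it is a quotient $A_1/A_2$ of functions
holomorphic near $(\kappa,\lambda)=(0,0)$, and $A_2(0,\lambda)\not\equiv0$ by
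hypothesis. The identity $A_2\,\omega^{(g)}_n=A_1$ of series in $\lambda$ holds for
small $\kappa\neq0$. By continuity of its coefficients it holds for $\kappa=0$.
\end{proof}

\begin{example}
Let $P=\phi^3/3$ and $\kappa=0$. Then $f=0$ and
\[
x=X=z-\frac{\lambda\gamma}{2z}\;,\qquad
\gamma=-\frac\lambda2\sum_k\frac{c_k}{\varepsilon_k}\;.
\]
The hypothesis at the end of Theorem~\ref{thm:model} is satisfied. The function
$\zeta=z+\lambda\gamma/(2z)$ obeys $\zeta^2=x^2+2\lambda\gamma$, and \eqref{om02}
becomes $\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}+\frac{dx_1dx_2}{(x_1+x_2)^2}$.
The first term is the two-point form of the original Kontsevich model \cite{EO07}.
The second accounts for the different normalisation of $Z$.
\end{example}

\begin{example}
Let $P=\phi^5/5$, $\kappa=0$, $d=1$, $m_1=1$ and $v=1/(2e_1)$. Then \eqref{param}
gives $\gamma=-3\lambda v^2+O(\lambda^3)$ and
$x=z+9\lambda^2v^3/z+O(\lambda^4)$. Theorem~\ref{thm:model} yields
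\[
\Omega^{(0)}_1(e_1)=\frac{\gamma^2}{\varepsilon_1^2}+\frac{c_1}{2\varepsilon_1}
-\frac{x''(\varepsilon_1)}{2x'(\varepsilon_1)^2}=v+36\lambda^2v^6+O(\lambda^4)\;.
\]
On the other hand, two five-valent vertices have $180$ connected planar pairings.
They contribute $\frac{180}{50}\lambda^2v^5$ to $F_0$, and applying
$-\partial_{e_1}$ gives $36\lambda^2v^6$, as required.
\end{example}

\section{Outlook}

Theorem~\ref{thm:model} determines the correlators of the Kontsevich model for every
polynomial potential. In one case it does so only through the limit $\kappa\to0$:
when the potential has odd terms but no linear term, and the curve is degenerate. A
recursion directly on these degenerate curves is not given here. We have also not
treated the free energies $F_g$ themselves, nor the cumulants of individual matrix
entries studied in \cite{BHW22}.

For any potential, $Z$ is a BKP $\tau$-function in the odd couplings \cite{BW24}. For
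$\kappa\neq0$ the function $1/\phi$ is a local coordinate at the fixed point $z=0$.
It would be interesting to recover this $\tau$-function by expanding there.

\end{document}
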